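\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\begin{document}

\title[Ruijsenaars operators on bounded partitions: a short proof]
{A short diagonalization of the elliptic Ruijsenaars operators on bounded partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short self-contained proof is given of the theorem of van Diejen and G\"orbe that diagonalizes the elliptic Ruijsenaars operators on bounded partitions. By letting the step size vary, the commutativity is established directly on the finite lattice for all positive couplings. The orthogonality weights and the Pieri coefficients are read off from the two classical normalizations of a Jacobi matrix.
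\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The elliptic Ruijsenaars operators commute by virtue of a theta function identity \cite[Theorem A2]{rui:complete}; later proofs of their commutativity rely on solutions of the Yang-Baxter equation \cite{fel-var:elliptic,has:ruijsenaars}. If the real period is tuned to the coupling, the operators act on a finite set of partitions. The trigonometric version of this finite model was solved in terms of Macdonald polynomials in \cite{die-vin:quantum}. At the elliptic level, van Diejen and G\"orbe \cite[Section 4]{die-gor:bounded} showed that the joint spectrum is simple and that the values of the eigenfunctions are triangular polynomials in the eigenvalues obeying a Pieri rule.

Their proof starts on the infinite lattice of dominant weights with a generic coupling, where the commutativity is imported from \cite{rui:complete}. The operators are then truncated, and the remaining couplings are reached by analytic continuation. Two identities between multiple products yield the adjoints and the Pieri coefficients, and the polynomials are built by a lexicographic double induction. The sequel \cite{die-gor:fusion} treats unbounded partitions along the same lines. We know of no other proof.

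The aim of this note is to prove the full theorem more simply. We keep the plan of \cite{die-gor:bounded}, which combines commuting normal operators with a triangular recurrence, but carry out each step differently.
\begin{itemize}
\item The step size of the operators is made a complex variable. Paths leaving the finite lattice then have weight identically zero, so neither the infinite lattice nor a generic coupling is needed. The same variable gives a brief proof of Ruijsenaars' identity, in which only one kind of pole occurs.
\item The matrix elements are viewed as entries of a tensor product of Jacobi matrices. A Jacobi matrix can be made symmetric and it can be made monic. These two facts account for both product identities and for the positivity of the weights.
\item A single induction on a linear height function produces the polynomials, with no case distinction.
\end{itemize}
Apart from the standard properties of the theta function listed below, only Liouville's theorem and the finite-dimensional spectral theorem are quoted. In particular, the commutativity is proved here rather than cited.

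The tools themselves are old. The identity in Lemma \ref{identity:lem}, the reduction of commutativity to it, and the idea of proving it by induction on residues are due to Ruijsenaars \cite{rui:complete}; see \cite[Section 4]{hlnr:higher} for an extension of the reduction and \cite{mat-zot:anisotropic} for an $R$-matrix version of the argument by poles and quasi-periodicity. The boundary zeros in Lemma \ref{boundary:lem} are those of \cite{die-gor:bounded,die-vin:quantum}. Symmetrizing a Jacobi matrix amounts to detailed balance for a birth and death chain \cite[Chapter 1]{kel:reversibility}, and induction on the height is customary for dominant weights.

The presentation runs as follows. Section \ref{sec2} defines the operators and shows that they commute, by means of an identity proved in Appendix \ref{app}. Section \ref{sec3} introduces the Jacobi matrices and computes the adjoints. The theorem is stated and proved in Section \ref{sec4}, and Section \ref{sec5} records a by-product.

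\begin{note}
For $\alpha>0$ and $0<p<1$, put $L=2\pi/\alpha$, write $p=e^{\mathrm{i}\pi\tau}$ with $\tau\in\mathrm{i}\mathbb{R}_{>0}$, and let
\begin{equation}\label{theta}
[z]=\frac{\vartheta_1(\frac{\alpha}{2}z;p)}{\frac{\alpha}{2}\vartheta_1'(0;p)}
=\frac{2}{\alpha}\sin\Bigl(\frac{\alpha z}{2}\Bigr)\prod_{l\geq 1}\frac{1-2p^{2l}\cos(\alpha z)+p^{4l}}{(1-p^{2l})^2}.
\end{equation}
This entire function is odd, and positive on $(0,L)$. Its zeros are simple and form the lattice $L\mathbb{Z}+L\tau\mathbb{Z}$. Moreover \cite[\S\S 20.2, 20.5]{nist},
\begin{equation}\label{quasi}
[z+L]=-[z],\qquad [z+L\tau]=-p^{-1}e^{-\mathrm{i}\alpha z}[z].
\end{equation}
We abbreviate $[z]_l=[z][z+1]\cdots[z+l-1]$, with $[z]_0=1$.
\end{note}

\section{The finite lattice model}\label{sec2}

\subsection{Ruijsenaars operators on bounded partitions}
Fix positive integers $n$ and $m$, and impose the truncation condition
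\begin{equation}\label{truncation}
\boxed{L=\tfrac{2\pi}{\alpha}=m+(n+1)\mathrm{g},\qquad \mathrm{g}>0.}
\end{equation}
Partitions are regarded as vectors with $n+1$ components:
\begin{equation*}
\Lambda^{(n)}=\{\lambda\in\mathbb{Z}^{n+1}\mid \lambda_1\geq\cdots\geq\lambda_{n+1}=0\},\qquad
\Lambda^{(n,m)}=\{\lambda\in\Lambda^{(n)}\mid\lambda_1\leq m\}.
\end{equation*}
Let $1^r$ be the vector consisting of $r$ ones followed by zeros. For $\nu\in\mathbb{Z}^{n+1}$, set $|\nu|=\sum_j\nu_j$ and $\underline{\nu}=\nu-\nu_{n+1}1^{n+1}$. The vertical $r$-strips that may be added to $\lambda\in\Lambda^{(n,m)}$ form the set
\begin{equation*}
\Theta_r(\lambda)=\bigl\{\theta\in\{0,1\}^{n+1}\bigm| |\theta|=r,\ \underline{\lambda+\theta}\in\Lambda^{(n,m)}\bigr\}.
\end{equation*}
For $\theta\in\{0,1\}^{n+1}$, define
\begin{equation}\label{V}
V_\theta(x)=\prod_{1\leq j<k\leq n+1}b(x_j-x_k,\theta_j-\theta_k),\qquad b(z,\epsilon)=\frac{[z+\epsilon\mathrm{g}]}{[z]}.
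\end{equation}
To $\lambda\in\Lambda^{(n,m)}$ we attach the point $x(\lambda)$ with coordinates $x_j=\lambda_j-j\mathrm{g}$. Here
\begin{equation}\label{alcove}
\mathrm{g}\leq x_j-x_k=\lambda_j-\lambda_k+(k-j)\mathrm{g}\leq L-\mathrm{g}\qquad (j<k),
\end{equation}
so no denominator in $B_{\lambda+\theta/\lambda}=V_\theta(x(\lambda))$ vanishes. The operators of \cite{die-gor:bounded} act on functions $f:\Lambda^{(n,m)}\to\mathbb{C}$ by
\begin{equation}\label{Dr}
(D_rf)_\lambda=\sum_{\theta\in\Theta_r(\lambda)}B_{\lambda+\theta/\lambda}\,f_{\underline{\lambda+\theta}}\qquad (r=1,\ldots,n).
\end{equation}

\begin{lemma}[Boundary]\label{boundary:lem}
If $\lambda\in\Lambda^{(n,m)}$, $\theta\in\{0,1\}^{n+1}$ and $\underline{\lambda+\theta}\notin\Lambda^{(n,m)}$, then $V_\theta(x(\lambda))=0$.
\end{lemma}

\begin{proof}
Either $\lambda_j=\lambda_{j+1}$ and $\theta_j-\theta_{j+1}=-1$ for some $j$, or $\lambda_1=m$ and $\theta_1-\theta_{n+1}=1$. The product \eqref{V} then contains $b(\mathrm{g},-1)=0$ or $b(L-\mathrm{g},1)=0$, respectively.
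\end{proof}

\subsection{Commutativity}
A step of size $\beta\in\mathbb{C}$ followed by the reverse step has weight
\begin{equation}\label{w}
w(z)=b(z,1)\,b(z+\beta,-1)=\frac{[z+\mathrm{g}][z+\beta-\mathrm{g}]}{[z][z+\beta]}=w(-z-\beta).
\end{equation}
The reflection symmetry in \eqref{w} leads to the following identity (see Appendix \ref{app}).

\begin{lemma}[Ruijsenaars' Identity]\label{identity:lem}
Let $x_j$, $j\in S$, be finitely many real numbers that are distinct modulo $L$. For $a\in\mathbb{Z}$, put
\begin{equation*}
F_a(S;\beta)=\sum_{A\subset S,\ |A|=a}\ \prod_{j\in A,\ k\in S\setminus A}w(x_j-x_k).
\end{equation*}
Then $F_a(S;\beta)=F_{|S|-a}(S;\beta)$ as meromorphic functions of $\beta$.
\end{lemma}

\begin{proposition}[Commutativity]\label{commutativity:prp}
For all $\mathrm{g}>0$, one has $D_rD_s=D_sD_r$.
\end{proposition}

\begin{proof}
Fix $\lambda\in\Lambda^{(n,m)}$ and $x=x(\lambda)$. For $\kappa\in\{0,1,2\}^{n+1}$ with $|\kappa|=r+s$, consider the meromorphic function
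\begin{equation*}
K_{r,\kappa}(\beta)=\sum_{\substack{\theta,\eta\in\{0,1\}^{n+1}\\ \theta+\eta=\kappa,\ |\theta|=r}}V_\theta(x)\,V_\eta(x+\beta\theta).
\end{equation*}
The terms with $\theta\notin\Theta_r(\lambda)$ vanish identically in $\beta$, by Lemma \ref{boundary:lem}. The others are regular at $\beta=1$, by \eqref{alcove} applied to $\underline{\lambda+\theta}$. Hence
\begin{equation*}
(D_rD_sf)_\lambda=\sum_{\kappa:\ \underline{\lambda+\kappa}\in\Lambda^{(n,m)}}K_{r,\kappa}(1)\,f_{\underline{\lambda+\kappa}},
\end{equation*}
and it suffices to show that $K_{r,\kappa}=K_{s,\kappa}$.

Let $S=\{j\mid\kappa_j=1\}$ and $t=|\{j\mid\kappa_j=2\}|$, so that $|S|=r+s-2t$. The terms of $K_{r,\kappa}$ correspond to the subsets $A=\{j\in S\mid\theta_j=1\}$ of size $r-t$. A pair $j<k$ contributes the factor $b(z,\epsilon)\,b(z+\beta\epsilon,\epsilon')$, where $z=x_j-x_k$, $\epsilon=\theta_j-\theta_k$ and $\epsilon'=\eta_j-\eta_k$. Since $b(z,0)=1$, this factor is determined by $\epsilon+\epsilon'=\kappa_j-\kappa_k$ whenever $\kappa_j\neq\kappa_k$. If $\kappa_j=\kappa_k$, it equals $1$ unless $\epsilon=-\epsilon'=\pm1$. That happens precisely when one of $j,k$ lies in $A$ and the other in $S\setminus A$, and the factor is then $w(\pm z)$. Therefore
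\begin{equation*}
K_{r,\kappa}(\beta)=C_\kappa(\beta)\,F_{r-t}(S;\beta),
\end{equation*}
where $C_\kappa$, the contribution of the pairs with $\kappa_j\neq\kappa_k$, does not depend on $r$. Lemma \ref{identity:lem} applies by \eqref{alcove} and gives $F_{r-t}=F_{s-t}$.
\end{proof}

\begin{note}
The order of operations matters. At $\mathrm{g}=\beta=1$, a path that leaves the lattice and returns carries an indeterminate factor $0/0$. Such paths are discarded above before $\beta$ is specialized, which is why no coupling has to be excluded.
\end{note}

\section{Hilbert space}\label{sec3}

\subsection{Jacobi matrices}
For $\lambda\in\Lambda^{(n,m)}$, $\theta\in\Theta_r(\lambda)$ and $\nu=\lambda+\theta$, the weights, normalizing constants and Pieri coefficients of \cite{die-gor:bounded} are
\begin{subequations}
\begin{align}
\Delta_\lambda&=\prod_{j<k}\frac{[\lambda_j-\lambda_k+(k-j)\mathrm{g}]}{[(k-j)\mathrm{g}]}\,
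\frac{[(k-j+1)\mathrm{g}]_{\lambda_j-\lambda_k}}{[1+(k-j-1)\mathrm{g}]_{\lambda_j-\lambda_k}},\label{Delta}\\
c_\lambda&=\prod_{j<k}\frac{[(k-j)\mathrm{g}]_{\lambda_j-\lambda_k}}{[(k-j+1)\mathrm{g}]_{\lambda_j-\lambda_k}},\label{c}\\
\psi'_{\nu/\lambda}&=\prod_{\substack{j<k\\ \theta_j-\theta_k=-1}}
\frac{[\nu_j-\nu_k+(k-j+1)\mathrm{g}]}{[\nu_j-\nu_k+(k-j)\mathrm{g}]}\,
\frac{[\lambda_j-\lambda_k+(k-j-1)\mathrm{g}]}{[\lambda_j-\lambda_k+(k-j)\mathrm{g}]},\label{psi}
\end{align}
\end{subequations}
where $1\leq j<k\leq n+1$. All three arise from tridiagonal matrices.

\begin{lemma}[Symmetric and Monic Form]\label{jacobi:lem}
The numbers $\Delta_\lambda$ and $c_\lambda$ are positive. For $\theta\in\Theta_r(\lambda)$, $\mu=\underline{\lambda+\theta}$ and $\theta^c=1^{n+1}-\theta$, one has
\begin{equation}\label{forms}
\Delta_\lambda B_{\lambda+\theta/\lambda}=\Delta_\mu B_{\mu+\theta^c/\mu}
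\qquad\text{and}\qquad
c_\lambda^{-1}B_{\lambda+\theta/\lambda}\,c_\mu=\psi'_{\lambda+\theta/\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
For $1\leq d\leq n$, let $J=J^{(d)}$ be the tridiagonal matrix indexed by $0,\ldots,m$ with $J_{l,l+\epsilon}=b(l+d\mathrm{g},\epsilon)$ for $\epsilon\in\{-1,0,1\}$. Its diagonal entries equal $1$. The entries
\begin{equation*}
J_{l,l+1}=\frac{[l+(d+1)\mathrm{g}]}{[l+d\mathrm{g}]},\qquad
J_{l+1,l}=\frac{[l+1+(d-1)\mathrm{g}]}{[l+1+d\mathrm{g}]}\qquad (0\leq l<m)
\end{equation*}
are positive, because all arguments lie in $(0,L)$. The positive numbers
\begin{equation*}
\delta_l=\prod_{0\leq i<l}\frac{J_{i,i+1}}{J_{i+1,i}}=\frac{[l+d\mathrm{g}]}{[d\mathrm{g}]}\frac{[(d+1)\mathrm{g}]_l}{[1+(d-1)\mathrm{g}]_l},\qquad
\gamma_l=\prod_{0\leq i<l}\frac{1}{J_{i,i+1}}=\frac{[d\mathrm{g}]_l}{[(d+1)\mathrm{g}]_l}
\end{equation*}
satisfy, by construction,
\begin{equation}\label{rank-one}
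\delta_lJ_{l,l'}=\delta_{l'}J_{l',l},\qquad
\gamma_l^{-1}J_{l,l'}\,\gamma_{l'}=
\begin{cases}1&\text{if } l'\in\{l,l+1\},\\ J_{l',l}J_{l,l'}&\text{if } l'=l-1.\end{cases}
\end{equation}
Now take $d=k-j$, $l=\lambda_j-\lambda_k$ and $l'=\mu_j-\mu_k$. The factors of $B_{\lambda+\theta/\lambda}$, $B_{\mu+\theta^c/\mu}$, $\Delta_\lambda$ and $c_\lambda$ belonging to the pair $j<k$ are $J_{l,l'}$, $J_{l',l}$, $\delta_l$ and $\gamma_l$, respectively. The factor of $\psi'_{\lambda+\theta/\lambda}$ is the last expression in \eqref{rank-one}. So \eqref{forms} is the product of \eqref{rank-one} over all pairs.
\end{proof}

\subsection{Adjoints}
Let $\ell^2(\Lambda^{(n,m)},\Delta)$ be the space of complex functions on $\Lambda^{(n,m)}$ with the inner product $\langle f,\tilde f\rangle_\Delta=\sum_\lambda f_\lambda\overline{\tilde f_\lambda}\,\Delta_\lambda$.

\begin{proposition}[Adjoint]\label{adjoint:prp}
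In $\ell^2(\Lambda^{(n,m)},\Delta)$ one has $D_r^*=D_{n+1-r}$.
\end{proposition}

\begin{proof}
A strip $\theta\in\Theta_r(\lambda)$ leads from $\lambda$ to $\mu$ if and only if $\theta^c\in\Theta_{n+1-r}(\mu)$ leads from $\mu$ to $\lambda$. The first relation in \eqref{forms} thus says that the real matrices of these operators obey $\Delta_\lambda(D_r)_{\lambda,\mu}=\Delta_\mu(D_{n+1-r})_{\mu,\lambda}$.
\end{proof}

\section{Eigenfunctions}\label{sec4}

\subsection{Diagonalization}
The linear forms
\begin{equation*}
\sigma_i(\nu)=\nu_1+\cdots+\nu_i-\tfrac{i}{n+1}|\nu|\qquad (i=1,\ldots,n)
\end{equation*}
vanish simultaneously just on the multiples of $1^{n+1}$. They define the dominance order on $\Lambda^{(n)}$:
\begin{equation*}
\nu\leq\mu\iff\sigma_i(\mu-\nu)\in\mathbb{Z}_{\geq0}\quad\text{for } i=1,\ldots,n.
\end{equation*}
For $\mathbf{e}=(\mathrm{e}_1,\ldots,\mathrm{e}_n)$ and $\mu\in\Lambda^{(n)}$, write $\mathrm{e}_\mu=\prod_{j=1}^n\mathrm{e}_j^{\mu_j-\mu_{j+1}}$. If $\mu\neq0$, let $r_\mu$ be the least $j$ with $\mu_j>\mu_{j+1}$.

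\begin{theorem}[Diagonalization \cite{die-gor:bounded}]\label{main:thm}
Assume the truncation condition \eqref{truncation}.

\begin{subequations}
\emph{(i)} The space $\ell^2(\Lambda^{(n,m)},\Delta)$ has an orthogonal basis consisting of joint eigenfunctions of $D_1,\ldots,D_n$.

\emph{(ii)} Each joint eigenspace is one-dimensional. For $\mathbf{e}$ in the joint spectrum, there is exactly one function $p(\mathbf{e})$ such that $p_0(\mathbf{e})=1$ and $D_rp(\mathbf{e})=\mathrm{e}_rp(\mathbf{e})$ for $r=1,\ldots,n$.

\emph{(iii)} The initial value $P_0=1$ and the recurrence
\begin{equation}\label{recurrence}
P_\mu=\mathrm{e}_rP_\lambda-\sum_{\theta\in\Theta_r(\lambda)\setminus\{1^r\}}\psi'_{\lambda+\theta/\lambda}\,P_{\underline{\lambda+\theta}}
\qquad (r=r_\mu,\ \lambda=\mu-1^r)
\end{equation}
determine unique polynomials $P_\mu(\mathbf{e})$, $\mu\in\Lambda^{(n,m)}$. They have the form
\begin{equation}\label{triangular}
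P_\mu(\mathbf{e})=\mathrm{e}_\mu+\sum_{\nu\in\Lambda^{(n,m)},\ \nu<\mu}u_{\mu,\nu}\,\mathrm{e}_\nu,\qquad u_{\mu,\nu}=u_{\mu,\nu}(\mathrm{g};p)\in\mathbb{R},
\end{equation}
and $p_\mu(\mathbf{e})=c_\mu P_\mu(\mathbf{e})$ for every $\mathbf{e}$ in the joint spectrum.

\emph{(iv)} For $\mathbf{e}$ in the joint spectrum, $\lambda\in\Lambda^{(n,m)}$ and $r=1,\ldots,n$, one has
\begin{equation}\label{pieri}
P_{1^r}(\mathbf{e})P_\lambda(\mathbf{e})=\sum_{\theta\in\Theta_r(\lambda)}\psi'_{\lambda+\theta/\lambda}\,P_{\underline{\lambda+\theta}}(\mathbf{e}).
\end{equation}

\emph{(v)} Distinct points $\mathbf{e},\tilde{\mathbf{e}}$ of the joint spectrum satisfy $\langle p(\mathbf{e}),p(\tilde{\mathbf{e}})\rangle_\Delta=0$.
\end{subequations}
\end{theorem}

\subsection{Proof of Theorem \ref{main:thm}}
\emph{(i)} By Propositions \ref{commutativity:prp} and \ref{adjoint:prp}, the $D_r$ commute with each other and with their adjoints. A commuting family of normal operators on a finite-dimensional Hilbert space has an orthogonal basis of joint eigenvectors \cite[Section 2.5]{hor-joh:matrix}.

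\emph{(ii)} and \emph{(iii)} The height $h=\sigma_1+\cdots+\sigma_n$ is strictly increasing for the dominance order. In \eqref{recurrence} we have $h(\lambda)<h(\mu)$, because $h(1^r)=\frac12r(n+1-r)>0$. We also have $\underline{\lambda+\theta}<\mu$, because
\begin{equation*}
\sigma_i(1^r-\theta)=\min(i,r)-(\theta_1+\cdots+\theta_i)\in\mathbb{Z}_{\geq0}
\end{equation*}
and $\theta\neq1^r$. All indices on the right of \eqref{recurrence} thus have smaller height than $\mu$, so induction on the height defines the real polynomials $P_\mu$ uniquely. Since $\mathrm{e}_r\mathrm{e}_\nu=\mathrm{e}_{\nu+1^r}$, and $\nu<\lambda$ implies $\nu+1^r<\mu$, the same induction shows that $P_\mu-\mathrm{e}_\mu$ involves only monomials $\mathrm{e}_\nu$ with $\nu<\mu$. Such $\nu$ belong to $\Lambda^{(n,m)}$, as $\nu_1=(\sigma_1+\sigma_n)(\nu)\leq(\sigma_1+\sigma_n)(\mu)=\mu_1$. This proves \eqref{triangular}.

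Next, let $f\neq0$ be a joint eigenfunction with eigenvalues $\mathbf{e}$, and put $\phi_\lambda=f_\lambda/c_\lambda$. By the second relation in \eqref{forms}, the eigenvalue equations read
\begin{equation}\label{eigen}
\mathrm{e}_r\phi_\lambda=\sum_{\theta\in\Theta_r(\lambda)}\psi'_{\lambda+\theta/\lambda}\,\phi_{\underline{\lambda+\theta}}.
\end{equation}
For $\theta=1^r$ the product \eqref{psi} is empty, so $\phi$ satisfies the linear recurrence \eqref{recurrence}. As $c_0=1$, it follows that $f_\mu=f_0\,c_\mu P_\mu(\mathbf{e})$ for all $\mu$. In particular $f_0\neq0$, and $f/f_0$ is determined by $\mathbf{e}$ through the asserted formula.

\emph{(iv)} Since $\Theta_r(0)=\{1^r\}$, the recurrence gives $P_{1^r}=\mathrm{e}_r$. Hence \eqref{pieri} is \eqref{eigen} for $f=p(\mathbf{e})$.

\emph{(v)} By \emph{(ii)}, the functions $p(\mathbf{e})$ and $p(\tilde{\mathbf{e}})$ are multiples of two different members of the orthogonal basis in \emph{(i)}. \qed

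\section{Epilogue}\label{sec5}
The minimality of $r_\mu$, on which the lexicographic induction in \cite{die-gor:bounded} depends, was never used. Any $r$ with $\mu_r>\mu_{r+1}$ may be chosen in \eqref{recurrence}, and the proof then yields polynomials of the form \eqref{triangular} with the same values on the joint spectrum. They are in fact the same polynomials. Indeed, the square matrix $\bigl(P_\mu(\mathbf{e})\bigr)_{\mu,\mathbf{e}}$ is invertible by Theorem \ref{main:thm}, so the monomials $\mathrm{e}_\nu$, $\nu\in\Lambda^{(n,m)}$, are linearly independent on the spectrum. For unbounded partitions and generic coupling, the corresponding freedom follows from the Pieri rule in \cite[Section 3]{die-gor:fusion}.

\appendix

\section{Proof of Ruijsenaars' identity}\label{app}
We prove Lemma \ref{identity:lem} by induction on $|S|$. The claim is trivial unless $0<a<|S|$. For fixed $\beta$ with $0<\operatorname{Im}\beta<L\operatorname{Im}\tau$, both sides are continuous in the $x_j$. We may therefore assume that the differences $x_k-x_j$, $j\neq k$, are pairwise distinct modulo $L$. Put
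\begin{equation*}
G(\beta)=F_a(S;\beta)-F_{|S|-a}(S;\beta).
\end{equation*}
Every term of $G$ is a product of $a(|S|-a)$ factors $w$. By \eqref{quasi}, each factor is invariant under $\beta\to\beta+L$ and is multiplied by $e^{\mathrm{i}\alpha\mathrm{g}}$ under $\beta\to\beta+L\tau$. So $|G|$ is doubly periodic. Up to periods, the only possible poles of $G$ are simple ones at the points $\beta_0=x_k-x_j$, $j\neq k$.

Fix such a point and let $S'=S\setminus\{j,k\}$. The terms of $F_a(S;\beta)$ that can be singular at $\beta_0$ are those with $A=\{j\}\cup A'$, $A'\subset S'$. Such a term is the term of $F_{a-1}(S';\beta)$ indexed by $A'$, multiplied by
\begin{equation*}
w(x_j-x_k)\prod_{l\in A'}w(x_l-x_k)\prod_{l\in S'\setminus A'}w(x_j-x_l).
\end{equation*}
Only $w(x_j-x_k)$ is singular at $\beta_0$. Moreover, the reflection \eqref{w} gives $w(x_l-x_k)=w(x_j-x_l)$ at $\beta=\beta_0$. The residue $R$ of the displayed product is thus independent of $A'$, and also of $a$. Consequently
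\begin{equation*}
\operatorname*{Res}_{\beta=\beta_0}G(\beta)=R\,\bigl(F_{a-1}(S';\beta_0)-F_{|S'|-(a-1)}(S';\beta_0)\bigr)=0
\end{equation*}
by the induction hypothesis.

Hence $G$ is entire and bounded, and so constant by Liouville's theorem. At $\beta=0$ the function $w$ is even, and the bijection $A\mapsto S\setminus A$ shows that $G(0)=0$. \qed

\begin{thebibliography}{99}

\bibitem{die-gor:bounded}
J.~F. van Diejen and T. G\"orbe, \emph{Elliptic Ruijsenaars difference operators on bounded partitions}, arXiv:2106.06512.

\bibitem{die-gor:fusion}
J.~F. van Diejen and T. G\"orbe, \emph{Elliptic Ruijsenaars difference operators, symmetric polynomials, and Wess-Zumino-Witten fusion rings}, arXiv:2106.14919.

\bibitem{die-vin:quantum}
J.~F. van Diejen and L. Vinet, \emph{The quantum dynamics of the compactified trigonometric Ruijsenaars-Schneider model}, Comm. Math. Phys. \textbf{197} (1998), 33--74.

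\bibitem{fel-var:elliptic}
G. Felder and A. Varchenko, \emph{Elliptic quantum groups and Ruijsenaars models}, arXiv:q-alg/9704005.

\bibitem{hlnr:higher}
M. Halln\"as, E. Langmann, M. Noumi, and H. Rosengren, \emph{Higher order deformed elliptic Ruijsenaars operators}, Comm. Math. Phys. \textbf{392} (2022), 659--689.

\bibitem{has:ruijsenaars}
K. Hasegawa, \emph{Ruijsenaars' commuting difference operators as commuting transfer matrices}, arXiv:q-alg/9512029.

\bibitem{hor-joh:matrix}
R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, Cambridge, 2013.

\bibitem{kel:reversibility}
F.~P. Kelly, \emph{Reversibility and Stochastic Networks}, Wiley, Chichester, 1979.

\bibitem{mat-zot:anisotropic}
M. Matushko and A. Zotov, \emph{Anisotropic spin generalization of elliptic Macdonald-Ruijsenaars operators and $R$-matrix identities}, arXiv:2201.05944.

\bibitem{nist}
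F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, Cambridge, 2010.

\bibitem{rui:complete}
S.~N.~M. Ruijsenaars, \emph{Complete integrability of relativistic Calogero-Moser systems and elliptic function identities}, Comm. Math. Phys. \textbf{110} (1987), 191--213.

\end{thebibliography}

\end{document}
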